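# Universality of percolating clusters in a model of photosynthetic bacteria: a proof in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under illumination the reaction centers of photosynthetic bacteria close in a correlated way, because an exciton that meets a closed center may hop to a neighbouring one. Simulations of the exciton migration model on the square lattice indicate that the closed centers nevertheless percolate with the exponents of ordinary percolation, and the same has been expected in higher dimensions. We prove this for the hypercubic lattice in all sufficiently high dimensions, for every hopping probability and every finite lifetime. The required dimension depends on neither parameter. We obtain $\gamma=\beta=1$, $\delta=2$, $\nu=1/2$ and $d_f=4$, with two-sided bounds up to constant factors.

## I. Introduction

Light absorbed by a photosynthetic membrane travels as an exciton until it closes an open reaction center (RC) or is lost as fluorescence. Closed RCs pass excitons on to their neighbours, so they tend to bunch. Maróti *et al.* [1] described this by the exciton migration (EM) model, whose parameters are a hopping probability $p$ and a lifetime $n$.

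Anglès d'Auriac and Iglói [2] simulated the percolation of closed RCs on the square lattice. They found exponents compatible with ordinary percolation, and expected the same in higher dimensions. To our knowledge, no critical exponent of the interacting model has been established in any dimension.

Rigorous work on related models is of two kinds. For independent percolation, mean-field exponents in high dimensions were obtained from the triangle condition [3,4] and the lace expansion [5]; site percolation is treated in [6]. Random-walk comparisons have recently provided alternatives to the expansion [7–9]. For broad classes of dependent models one can prove sharpness of the transition [10,11] or uniqueness of the giant cluster [12], but these results do not determine exponents.

Here we prove universality for the EM model in high dimensions. The main model-specific step is to split the photons into small self-supporting groups, which we call grains. They give upper bounds on connections, uniformly in $p$ and $n$. A separate inequality for distinct clusters gives nearly matching lower bounds.

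Several ideas come from earlier work. The tree and differential inequalities follow [3], and the comparison with a random walk across scales is in the spirit of [8,9]. The use of half-spaces follows [7,13,14], the entropy argument follows [15], and the decision-tree argument follows [10,11].

Section II defines the model and derives its basic inequalities. Section III states and proves the theorem, and Sec. IV discusses its scope.

## II. Exciton migration model

<u>Induction process</u>

The RCs occupy the sites of $\mathbb Z^d$, with coordination number $z=2d$. Photons arrive at rate one at each site, called their birth site. Each carries an independent simple random walk path starting there. The path has at least $k$ sites with probability $p^{k-1}$ for $k\le n$, and never more than $n$ sites. We allow $n=\infty$ in this section. The exciton follows the path until it reaches an open RC, which it closes, or until the path ends. The photons that have arrived by time $t$ form a Poisson process $\Pi_t$.

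Run a finite set $F$ of photons alone, in order of arrival, starting with all sites open. Write $[F]$ for the resulting closed set, which is exactly the set of visited sites. Induction over arrivals shows that the dynamics is monotone: adding photons can only enlarge the set that each photon visits. Define
$$A_t=\bigcup_{F\subset\Pi_t\text{ finite}}[F],\qquad x(t)=\Pr(0\in A_t).$$
For finite $n$ the state of a site depends on finitely many photons (Sec. III D), so this is the thermodynamic limit of the model of [2]. We write $a\leftrightarrow b$ if a path in $A_t$ joins $a$ to $b$. The cluster of the origin is $\mathcal C$; it is empty if the origin is open.

Throughout, $d$ is large and $t\le t_*=2/z$. Until Sec. III D, the constants $c,C$ are positive and independent of $d,p,n,t$. We write $\|\cdot\|$ for the $\ell^1$ norm, $\delta_0$ for the unit mass at the origin, and $D$ for the uniform distribution on its neighbours. The *height* of a site is $h(y)=y_1+\dots+y_d$.

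We use the Mecke and Russo formulas and the Harris and Poincaré inequalities for Poisson processes [16]. We also use the Poisson BK inequality [17]: the probability that increasing events are realised by disjoint finite sets of photons is at most the product of their probabilities.

<u>Grains</u>

Link two photons of a finite set $F$ if they visit a common site in the run of $F$. Call $F$ a *grain* if the resulting graph is connected. A grain has a connected closed set of at most $|F|$ sites, and its photons are born in that set.

The components of any finite set of photons are grains with disjoint closed sets, and each behaves identically when run alone. By monotonicity, **a grain contained in a finite set $F'$ lies within one component of $F'$.**

Let $\rho_t$ be the intensity measure of all grains contained in $\Pi_t$; these may overlap. Let $w_k(t)$ be the expected number of them with $|F|=k$ and $0\in[F]$.

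**Lemma 1.** We have $w_k(t)=a_kt^k$, with $a_1=1$ and $a_k\le4^{k-1}$.

*Proof.* Homogeneity holds because only the order of arrivals matters. By translation invariance, $w_k$ is at most $k$ times the expected number of $k$-photon grains whose last photon is born at $0$.

Remove that photon. The others split into grains $F_1,\dots,F_r$, which we order by its first visit to their closed sets. Then $[F_{i+1}]$ contains the first site of its path outside $[F_1]\cup\dots\cup[F_i]$. This site is determined by the path and the preceding grains. The Mecke formula therefore gives
$$w_k(t)\le k\int_0^t\sum_{r\ge0}\ \sum_{k_1+\dots+k_r=k-1}\ \prod_iw_{k_i}(s)\,ds .$$
Thus $a_k\le\sum_r\sum_{k_1+\dots+k_r=k-1}\prod_i a_{k_i}$. With equality, this recursion counts plane trees on $k$ vertices, of which there are at most $4^{k-1}$. ∎

<u>Chains of grains</u>

For $U\subset\mathbb Z^d$, write $a\leftrightarrow_Ub$ if a path from $a$ to $b$ is covered by closed sets $[F]\subset U$ of grains in $\Pi_t$. In that case there is a *chain* from $a$ to $b$: a sequence of pairwise disjoint grains with closed sets in $U$, consecutive closed sets being adjacent.

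To see this, run the union of the covering grains, ending each photon's path before it leaves $U$. Monotonicity still holds, so the path from $a$ to $b$ becomes closed. Discard the photons that close nothing. The others are unaffected by the truncation, and their components supply the chain.

Write $a\rightsquigarrow_Ub$ if $a=b$ or if $a\leftrightarrow_Uu$ for some neighbour $u$ of $b$. Put
$$\tau^U(a,b)=\Pr(a\leftrightarrow_Ub),\qquad G^U(a,b)=\mathbf 1_{a=b}+\sum_{u\sim b}\tau^U(a,u)\ \ge\ \Pr(a\rightsquigarrow_Ub).$$
For $U=\mathbb Z^d$ we drop $U$ and write these as even functions of $b-a$. Then
$$G=\delta_0+zD*\tau,\qquad \chi=\|\tau\|=\mathbb E|\mathcal C|,\qquad X=\|G\|=1+z\chi .$$

Suppose $F$ belongs to a chain from $a$ to $a'$. Then there are $b,b'\in[F]$ such that $a\rightsquigarrow b$ and $a'\rightsquigarrow b'$ are realised disjointly, without $F$. By the Mecke formula and the BK inequality, the expected number of such $F$ is at most
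$$\int\rho_t(dF)\sum_{b,b'\in[F]}G(b-a)\,G(b'-a').$$
We call this *cutting the chain at $F$*. If either piece lies in a set $U$, its factor $G$ can be replaced by $G^U$.

Define
$$K_{s,t}(y)=\int(\rho_t-\rho_s)(dF)\,\mathbf 1_{0,y\in[F]},\qquad N(y)=z\int\rho_t(dF)\,|F|^2\,\mathbf 1_{0,y\in[F]}.$$
Lemma 1 gives
$$K_{s,t}\ge(t-s)\delta_0,\quad \|K_{s,t}\|\le(1+C/z)(t-s),\quad N\ge zt\,\delta_0,\quad \|N\|\le zt+C/z.\tag{1}$$
Also $(1-x(s))(1-e^{-(t-s)})\le x(t)-x(s)\le K_{s,t}(0)$. Hence
$$x(t)-x(s)=(1+O(1/z))(t-s).\tag{2}$$

**Lemma 2.** For $s<t$ and any $U$,
$$\tau_t^U(a,b)-\tau_s^U(a,b)\le(G_s*K_{s,t}*G_t)(b-a),\tag{3}$$
$$(1+|h|)\,\tau\le z^{-1}\,G*N*G,\tag{4}$$
$$\Pr(a\leftrightarrow_Uu,\ a\leftrightarrow y)\le\int\rho_t(dF)\sum_{\substack{b_1,b_2,b_3\in[F]\\ b_1\in U}}G^U(a,b_1)\,G(u-b_2)\,G(y-b_3).\tag{5}$$

*Proof.* For (3), cut at the first grain not contained in $\Pi_s$. For (4), note that a chain from $0$ to $y$ has at least $1+|h(y)|$ photons, and cut at each grain $F$ with weight $|F|$.

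For (5), take a finite set $F'$ that realises $a\leftrightarrow y$ and contains a $U$-chain $F_1,\dots,F_l$ from $a$ to $u$. Each $F_i$ lies within one component of $F'$. Follow a chain of components from $y$ towards $a$, and stop at the first component $F$ containing some $F_i$.

Let $F_i$ and $F_j$ be the first and last members of the $U$-chain contained in $F$. For suitable $b_1,b_2,b_3\in[F]$, the grains before $F_i$ realise $a\rightsquigarrow_Ub_1$, those after $F_j$ realise $u\rightsquigarrow b_2$, and the components before $F$ realise $y\rightsquigarrow b_3$. These three sets of photons are disjoint from each other and from $F$. Apply Mecke and BK. ∎

<u>Open sites</u>

An open site has never been visited. Adding a photon born there therefore closes that site and changes nothing else in $A_t$. We call this *insertion*. Inserting a photon turns an event on which a given site is open into an event of $t$ times its probability.

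**Lemma 3.** Let $S,S'$ be finite connected sets that are disjoint and nonadjacent. Let $f,f'\ge0$ depend only on the photons born in $S$ and in $S'$, respectively. Then
$$\mathbb E[ff';\ S,S'\text{ are clusters}]\ \ge\ \mathbb E[f;\ S\text{ is a cluster}]\ \mathbb E[f';\ S'\text{ is a cluster}].$$

*Proof.* Let $\partial S$ be the outer vertex boundary of $S$. Let $I(S)$ be the event that the photons born in $S$, run alone, close exactly $S$. Let $O(S)$ be the event that the photons born outside $S$, run alone, close no site of $S\cup\partial S$.

As long as $\partial S$ is unvisited, the two groups do not interact. Thus $S$ is a cluster exactly on the intersection of the independent events $I(S)$ and $O(S)$. Likewise, $S$ and $S'$ are both clusters exactly on the intersection of the independent events $I(S)$, $I(S')$ and $O(S\cup S')$.

The last event says that the photons born outside $S\cup S'$ avoid both $S\cup\partial S$ and $S'\cup\partial S'$. These two requirements are decreasing events. By monotonicity their probabilities are at least $\Pr(O(S))$ and $\Pr(O(S'))$. Harris's inequality finishes the proof. ∎

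## III. Results about the percolation transition in the EM model

Let $P(x)=\Pr(|\mathcal C|=\infty)$. Below the threshold, define the typical linear size and the typical mass of the clusters by
$$\xi^2=\chi^{-1}\sum_y|y|_2^2\,\tau(y),\qquad m=\chi^{-1}\,\mathbb E|\mathcal C|^2 .$$

**Theorem.** There is an absolute constant $d_0$ with the following property. For every $d\ge d_0$, $p\in[0,1]$ and finite $n\ge1$, there is a threshold $x_c=(1+O(d^{-1/2}))/z$ such that:

1. For $x<x_c$ close to $x_c$, $\ \chi=\dfrac{1+O(d^{-1/2})}{z^2(x_c-x)}$.
2. For $x<x_c$ close to $x_c$, $\ \xi\asymp\big(z(x_c-x)\big)^{-1/2}$.
3. $P(x)=0$ for $x\le x_c$, and $P(x)\asymp x-x_c$ as $x\downarrow x_c$.
4. At $x_c$, $\ \Pr(|\mathcal C|\ge k)\asymp k^{-1/2}$. As $x\uparrow x_c$, $\ m\asymp\xi^4$.

The implied constants in 1 and 2 are absolute, and these two statements also hold for $n=\infty$. The constants in 3 and 4 may depend on $d,p,n$.

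The case $p=0$ is ordinary site percolation, so the theorem says that exciton migration leaves these exponents unchanged.

### A. Joining two clusters

Put $\Delta(t)=G_t^{*16}(0)\ge1$, a sixteen-fold convolution. Let $J(a,a')$ be the event that $0$ is open, $a\rightsquigarrow_U0$, $a'\rightsquigarrow_{U'}0$ and $a\not\leftrightarrow a'$.

**Lemma 4.** Suppose $X(t)<\infty$. For weights $\alpha\ge0$, set $W(w)=\sum_a\alpha(a)G^U(a,w)$, and assume $W(w)\le\Lambda(1+|h(w)|)$ on $U\cup\{0\}$. Assume the same for $U',\alpha',W',\Lambda'$. Then
$$\sum_{a,a'}\alpha(a)\alpha'(a')\Pr(J(a,a'))\ge W(0)W'(0)-\varepsilon\Lambda\Lambda',\qquad \varepsilon=C(\Delta/z)^{1/2}.$$

*Proof.* By (4), we have $(1+|h|)G\le G^\sharp$, where $G^\sharp=\delta_0+2D*N*G*G$. Put $\Xi=G^\sharp*N*G^\sharp$, so that $\Xi\ge zt\,\delta_0$. For $u\sim0$, the sites in (5) satisfy $1+|h(b_1)|\le2|F|(1+|h(b_2-u)|)$. Therefore
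$$Q(u,y):=\sum_a\alpha(a)\Pr(a\leftrightarrow_Uu,\ a\leftrightarrow y)\le\frac{2\Lambda}{z}\,\Xi(y-u).\tag{6}$$

For a finite connected set $S$ with $0\in\partial S$, define
$$\omega(S)=\mathbb E\Big[\sum_{a\in S}\alpha(a)\mathbf 1_{a\rightsquigarrow_U0};\ S\text{ is a cluster}\Big],\qquad Y=\sum_S\omega(S).$$
Define $\omega',Y'$ similarly. When $S$ is a cluster, every grain meeting $S$ has its closed set in $S$. The sum inside the expectation then depends only on photons born in $S$, so Lemma 3 applies. Treating $a=0$ and $a'=0$ separately, we find that the left side of the lemma is at least
$$(\alpha(0)+Y)(\alpha'(0)+Y')-x\Lambda\Lambda'-e_3 .\tag{7}$$
Here $e_3$ is the sum of $\omega(S)\omega'(S')$ over intersecting or adjacent pairs.

Let $n_a$ be the number of neighbours $u$ of $0$ with $a\leftrightarrow_Uu$. We have
$$n_a\ \ge\ \mathbf 1_{n_a\ge1,\ 0\text{ open}}\ \ge\ n_a-n_a\mathbf 1_{0\text{ closed}}-n_a(n_a-1).$$
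It follows that $W(0)\ge\alpha(0)+Y\ge W(0)-e_1-e_2$, where $e_1=\sum_uQ(u,0)$ and $e_2=\sum_{u\ne u'}Q(u,u')$, with $u,u'\sim0$. Also $\sum_{S\ni y}\omega(S)\le\sum_uQ(u,y)$. Thus (6) gives
$$e_1\le2\Lambda\,(D*\Xi)(0),\qquad e_2\le2\Lambda z\,\big(D^{*2}*(\Xi-zt\delta_0)\big)(0),$$
$$e_3\le4\Lambda\Lambda'\,\big(D^{*2}*\Xi^{*2}*(\delta_0+zD)\big)(0).$$

Take Fourier transforms on $[-\pi,\pi]^d$, with normalised measure, and set $\Psi=1+\hat G^4$. By (1),
$$|\hat\Xi-zt|\le C/z+C|\hat D|\Psi,\qquad |\hat\Xi|\le C\Psi .$$
A walk that returns in $2l$ steps can have its steps paired into opposites, so $\int\hat D^{2l}\le(2l-1)!!\,z^{-l}$. By Cauchy–Schwarz, $\int|\hat D|^l\Psi^2\le Cz^{-l/2}\Delta^{1/2}$ for $l\le3$. Hence $e_1/\Lambda$, $e_2/\Lambda$ and $e_3/(\Lambda\Lambda')$ are all at most $C(\Delta/z)^{1/2}$. Substitute in (7), using $x\le C/z$. ∎

### B. Mean cluster size and critical threshold

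Set $R=zD*K_{s,t}*G_s$. By (3), $G_t\le G_s+R*G_t$. Since $G_t$ is bounded, iteration gives
$$G_t\le\sum_{l\ge0}G_s*R^{*l}\qquad\text{if }\|R\|<1.\tag{8}$$
With (1), this implies
$$0\le X(s)^{-1}-X(t)^{-1}\le(1+C/z)\,z(t-s),\tag{9}$$
where $1/\infty=0$. Let $t_c=\sup\{t\le t_*:X(t)<\infty\}$. On $[0,t_c)$ the function $X$ is continuous. By monotonicity $G_t$ is then continuous in $\ell^1$, and so $\Delta$ is continuous.

For the opposite inequality, take $U=U'=\mathbb Z^d$ and $\alpha=\alpha'=1$ in Lemma 4. On $J(a,a')$, a new photon born at $0$ joins $a$ to $a'$. By translation invariance and Fatou's lemma, the lower right derivative of $\chi$ is at least
$$\sum_{a,a'}\Pr(J(a,a'))\ge(1-\varepsilon)X^2 .$$
Since $\Delta$ increases with time, integration gives
$$X(s)^{-1}-X(t)^{-1}\ge(1-\varepsilon(t))\,z(t-s),\qquad s<t<t_c .\tag{10}$$
The next lemma shows that $\varepsilon$ stays small. Fix $M=2^{30}$ and $\varepsilon_0=1/(100M)$.

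**Lemma 5.** If $T<t_c$ and $\varepsilon(T)\le\varepsilon_0$, then $\Delta(T)\le C_0$, an absolute constant.

*Proof.* Define the times $t_j\le T$ by $X(t_j)=M^j$, and let $\mu_j=G_{t_j}/M^j$. These are probability distributions, and $\mu_0=\delta_0$.

Take $s=t_j<t\le T$ with $X(t)\le M^{j+1}$. For large $d$, (1) and (10) give $\|R\|\le r:=1-1/M+2\varepsilon_0$. With $\lambda=R/\|R\|$, (8) becomes
$$G_t\le M^{j+1}\Gamma,\qquad \Gamma=\frac1M\sum_{l\ge0}r^l\,\mu_j*\lambda^{*l},\qquad \|\Gamma\|<1.03 .\tag{11}$$
In particular, for $t=t_{j+1}$ we have $\mu_{j+1}\le\Gamma$ and $\|\Gamma-\mu_{j+1}\|<0.03$.

To keep constants independent of $d$, we use a Fourier transform in only 72 variables:
$$\tilde f(q)=\sum_yf(y)\exp\Big(i\sum_{l=1}^dy_l\,q_{l\bmod72}\Big),\qquad q\in[-\pi,\pi]^{72}.$$
Write $|q|$ for the maximum norm. For even $k$, the normalised integral $\int\tilde f^k$ is the sum of $f^{*k}$ over a sublattice. It is therefore increasing in $f\ge0$ and is at least $f^{*k}(0)$. All our transforms are real, and
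$$\tilde\Gamma=\frac{\tilde\mu_j}{M(1-r\tilde\lambda)},\qquad|\tilde\lambda|\le|\tilde\mu_j| .\tag{12}$$

*Step 1.* We claim that for $j\ge1$,
$$|\tilde\mu_j(q)|\le\tfrac12\quad\text{whenever }|q|\ge M^{-j/4}.\tag{13}$$
To prove (13) at $j+1$, it suffices to show that $1-\tilde\lambda(q)\ge M^{-1/2}/1440$ for $|q|\ge M^{-(j+1)/4}$. Indeed, (12) then gives $|\tilde\mu_{j+1}|\le0.03+2880M^{-1/2}<1/2$.

For $j=0$ we have $\lambda\ge D/2$. Each residue class modulo 72 contains at least $d/144$ coordinates. Hence $1-\tilde\lambda\ge(1-\tilde D)/2\ge|q|^2/1440$, as required.

For $j\ge1$, choose a positive integer $l\le2M^{1/4}$ with $M^{-j/4}\le|lq|\le\pi$. Apply the inequality $1-\cos l\theta\le l^2(1-\cos\theta)$ to the distribution $\mu_j*\mu_j$. By (13) at $j$,
$$1-\tilde\mu_j(q)^2\ge l^{-2}\big(1-\tilde\mu_j(lq)^2\big)\ge\tfrac3{16}M^{-1/2}.$$
Thus $1-\tilde\lambda\ge\frac3{32}M^{-1/2}$, and the claim follows by induction.

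*Step 2.* Put $I_j(k)=\int|\tilde\mu_j|^k$. The region $|q|<M^{-j/4}$ has measure at most $M^{-18j}$, and $|\tilde\Gamma|<1.03$ there. Outside it, $|\tilde\Gamma|\le2|\tilde\mu_j|/M$. For $k=16,18$ and $j\ge1$ we obtain
$$I_{j+1}(k)\le(2/M)^kI_j(k)+2M^{-18j}.$$
Thus $I_j(k)\le C(2/M)^{kj}$ for these $k$. By Cauchy–Schwarz the same holds for $k=17$.

*Step 3.* Put $V(t)=\int\tilde G_t^{16}\ge\Delta(t)$. We have $V\le M^{16}$ as long as $X\le M$. For $j\ge1$, split the integral of $\tilde\Gamma^{16}$ as in Step 2, and use $(1-u)^{-16}\le1+2^{17}u$ for $0\le u\le1/2$. For the times $t$ in (11), this gives
$$V(t)\le V(t_j)+2^{17}M^{16j}I_j(17)+2M^{16-2j}.$$
The increments are at most $C(2^{17}/M)^j$, which is summable. ∎

Choose $d$ so large that $\Delta\le2C_0$ implies $\varepsilon\le\varepsilon_0$. Since $\Delta(0)=1$ and $\Delta$ is continuous, Lemma 5 prevents it from reaching $2C_0$. Therefore $\varepsilon\le Cz^{-1/2}$ throughout $[0,t_c)$.

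Now (10) and $X(0)=1$ imply $t_c<t_*$, and (9) implies $X(t_c)=\infty$. Together they give
$$X(t)=\frac{1+O(z^{-1/2})}{z(t_c-t)},\qquad zt_c=1+O(z^{-1/2}).\tag{14}$$
With $x_c=x(t_c)$ and (2), this proves statement 1.

### C. Correlation length

We show that $\xi^2\asymp X$ near $t_c$. Take $1/(2z)\le t<t_c$. Let $H=\{h\le0\}$, and call $-h(w)$ the *depth* of $w$. For $i\ge0$ and a site $w$ of depth $j\ge-1$, set
$$g(i,j)=\sum_{a:\,h(a)=-i}G^H(a,w),\qquad \sigma(j)=\sum_{i\ge0}g(i,j).$$
These depend on $w$ only through $j$, because the height-preserving translations act transitively on each level. Put
$$g_0=\sup_ig(i,0),\qquad\Theta=\sup_{i,j}\frac{g(i,j)}{j+2},\qquad\Phi=\sup_j\frac{\sigma(j)}{j+2}.$$
Both $\Theta$ and $\Phi$ are at most $X$, and $\sigma(0)\ge1$. By (3), $\Theta$ is continuous in $t$.

*Upper bounds.* Write $\operatorname{top}F=\max_{[F]}h$ and $H_F=\{h\le\operatorname{top}F\}$. Cutting at a grain of maximal height gives
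$$\tau^H(a,u)\le\int_{h(u)\le\operatorname{top}F\le0}\rho_t(dF)\sum_{b,b'\in[F]}G^{H_F}(a,b)\,G^{H_F}(u,b').$$
If $u\sim w$, there are at most $j+2$ possible values of $\operatorname{top}F$. For each value, the grains with $k$ photons have total weight at most $w_k$ modulo height-preserving translations. Their sites have depth less than $k$ in $H_F$.

Summing the last factor over those translations gives a value of $g$. Summing the preceding factor over $a$ gives a value of $g$ or of $\sigma$. Consequently
$$g(i,j)\le1+z(j+2)\Big[t\,g_0^2+\sum_{k\ge2}w_kk^2(k+1)^2\,\Theta^2\Big],$$
and similarly for $\sigma$. By Lemma 1,
$$\Theta\le1+2g_0^2+C\Theta^2/z,\qquad \Phi\le1+2g_0\,\sigma(0)+C\Theta\Phi/z .\tag{15}$$
Apply the same cut to an unrestricted chain, now summing over all values of $\operatorname{top}F$. For every level $l$ this gives
$$\sum_{y:\,h(y)=l}\tau(y)\le C\Theta\Phi/z .\tag{16}$$

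*Lower bounds.* We combine Lemma 4 with insertion at the origin in three ways. In the first and third, $H$ is translated to $\{h<0\}$, so that the origin has depth $-1$.

(a) Take $U=\{h<0\}$, with $\alpha$ the indicator of depth $i$, and take $U'=\mathbb Z^d$, $\alpha'=1$. After insertion, the inserted site $v$ lies on every closed path from $a$ to $a'$, and it is reached from $a$ by a path strictly below its level.

For fixed $a,a'$, at most one site on a given level has these properties. Indeed, if two did, the path from $a$ to the later one would bypass the earlier one. Summing over $a'$ and over $v$ on one level gives
$$\chi\ge t\,\big(g(i,-1)-\varepsilon\Theta\big)X,\qquad\text{so}\qquad g(i,-1)\le2+\varepsilon\Theta .$$

(b) Take $U=H$, $U'=\emptyset$ and $\alpha'=\delta_0$. Insertion turns $J(a,0)$ into an event on which $a\leftrightarrow_H0$. A site of depth $-1$ has $d$ neighbours of depth $0$, and $dt\ge1/4$. Taking for $\alpha$ the indicator of depth $i$, or of $H$, we get
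$$4g(i,-1)\ge g(i,0)-2\varepsilon\Theta,\qquad 4\sigma(-1)\ge\sigma(0)-2\varepsilon\Phi .$$

(c) Take $U=U'=\{h<0\}$ and $\alpha=\alpha'=\mathbf 1_U$. After insertion, $v$ lies on every closed path from $a$ to $a'$, and it is the unique highest site of one such path. At most one site of the lattice has these properties. Hence
$$\chi\ge t\,\big(\sigma(-1)^2-\varepsilon\Phi^2\big).$$

By (a) and (b), $g_0\le8+6\varepsilon\Theta$. For large $d$, the first inequality of (15) then excludes the value $\Theta=200$. At $t=1/(2z)$ we have $\Theta\le X\le3$ by (9). Continuity therefore gives $\Theta\le200$ for all the times considered.

The second inequality of (15) now gives $\Phi\le C\sigma(0)$. Then (b) gives $\sigma(-1)\ge c\Phi$, and (c) gives
$$\Phi^2\le CX .\tag{17}$$

*Lower bound on $\xi$.* Reflection symmetry gives $\chi\xi^2=\sum_yh(y)^2\tau(y)$. Near $t_c$ we have $\chi\ge X/(2z)$. By (16) and (17), each level then carries at most a fraction $CX^{-1/2}$ of $\chi$. At least half of $\chi$ must therefore lie at heights $|h|\ge c\sqrt X$, and $\xi^2\ge cX$.

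*Upper bound on $\xi$.* For integers $l\ge0$, define
$$\psi(l)=z\int_{l<\operatorname{top}F\le l+|F|}\rho_t(dF)\,|F|e^{|F|}\sum_{b\in[F]}G^{H_F}(0,b).$$
Each grain contributes to at most $|F|$ values of $l$, so
$$\sum_l\psi(l)\le z\sum_kw_kk^3(k+1)e^k\,\Phi\le C\Phi .$$
Choose $l$ with $l+1\le C\Phi$ and $\psi(l)\le1/(2e)$. Set $\theta=1/(l+1)$ and $f(y)=\min(e^{\theta h(y)},B)$, where $B\ge1$.

If $h(y)>l$, cut a chain from $0$ to $y$ at the first grain $F$ with $\operatorname{top}F>l$. This grain satisfies $\operatorname{top}F\le l+|F|$. Hence $f(y)\le e^{\theta l+|F|}f(y-b')$ for all $b'\in[F]$. The finite sum $Z=z\sum_yf(y)\tau(y)$ therefore obeys
$$Z\le e^{\theta l}z\chi+e^{\theta l}\psi(l)\sum_yf(y)G(y)\le e\,z\chi+e\,\psi(l)(1+Z).$$
So $Z\le CX$. Let $B\to\infty$ and use the symmetry $h\mapsto-h$. We obtain $\xi^2\le C\theta^{-2}\le CX$ by (17). With (14) and (2), this proves statement 2.

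### D. Giant cluster and fractal dimension

From now on $n<\infty$, and constants may depend on $d,p,n$.

A *history of length $j$* of a site $w$ is a sequence of $j$ photons with decreasing arrival times, in which the first path contains $w$ and each later path meets the preceding one. The expected number of such histories is at most $(tn^2)^j/j!$. The state of $w$ is determined by the finitely many photons in its histories.

To *test* $w$, we examine the photons born within distance $n$ of $w$, and then recursively those born within distance $n$ of the paths in its histories. If this examines the birth site $u$, then $w$ has a history of length $j(u-w)$, where $j(y)=\max(0,\lceil|y|_1/n\rceil-1)$.

We explore the clusters meeting a finite set $\Sigma$ by testing its sites and then the neighbours of the closed sites found. Write $\Sigma\rightsquigarrow b$ if $a\rightsquigarrow b$ for some $a\in\Sigma$.

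**Lemma 6.** There is a summable function $\kappa$, independent of $\Sigma$ and $t\le t_*$, such that
$$\Pr(u\text{ is examined})\le\sum_b\kappa(b-u)\Pr(\Sigma\rightsquigarrow b).$$

*Proof.* Suppose $u$ is examined while $w$ is tested, and put $j=j(u-w)$. If $w\in\Sigma$, this has probability at most $(tn^2)^j/j!$.

Otherwise there is a chain from $\Sigma$ to a neighbour of $w$. Let $\mathcal B$ be the ball of radius $nj+1$ about $w$, and let $F$ be the first grain of the chain whose closed set meets $\mathcal B$. The preceding grains consist of photons born outside $\mathcal B$. They realise $\Sigma\rightsquigarrow b$ for some $b\in[F]$, disjointly from $F$ and from a history of length $j$.

If $|F|=k$, then $|b-w|_1\le nj+k$. The probability that such a history and such a grain both exist is at most the smaller of $(tn^2)^j/j!$ and $|\mathcal B|w_k$, hence at most their geometric mean. Apply BK and sum over $w,k,b$. The resulting kernel is summable by Lemma 1 and the factorial decay in $j$. ∎

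*Upper bounds.* Rescale arrival times to $(0,1]$, so that $t$ becomes an intensity. For $s<t$, the relative entropy of the photons at one site under intensity $s$, with respect to intensity $t$, is
$$t-s-s\ln(t/s)\le(t-s)^2/s .$$
Explore $\mathcal C$ until it is complete or $k$ of its sites have been found. Under intensity $s$, Lemma 6 bounds the expected number of examined sites by $CX(s)$.

By the chain rule, the relative entropy of the whole record is at most $C(t-s)^2X(s)$ for $t_c/2\le s<t_c$. It bounds the squared Hellinger distance, and hence bounds $(\sqrt{\Pr_t(E)}-\sqrt{\Pr_s(E)})^2$ for $E=\{|\mathcal C|\ge k\}$. With Markov's inequality,
$$\Pr\nolimits_t(|\mathcal C|\ge k)\le2\chi(s)/k+C(t-s)^2X(s).$$
First take $t=t_c$ and $s=t_c-k^{-1/2}$, for large $k$. Then take $t>t_c$ and $s=2t_c-t$, and let $k\to\infty$. By (14), these choices give
$$\Pr\nolimits_{t_c}(|\mathcal C|\ge k)\le Ck^{-1/2},\qquad P(x(t))\le C(t-t_c).\tag{18}$$
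In particular $P(x_c)=0$.

*Lower bound on $P$.* Let $f_r(t)$ be the probability that $0$ is connected to $\Sigma_r=\{|y|_\infty=r\}$. Put $f_0=1$ and $S_r=\sum_{i<r}f_i$. For any $1\le l\le r$, the event is decided by exploring from $\Sigma_l$ inside $[-r,r]^d$.

We have $\Pr(\Sigma_l\rightsquigarrow b)\le\sum_{u:\,|u-b|_1\le1}f_{||u|_\infty-l|}$. If $l$ is chosen uniformly, Lemma 6 therefore shows that every site is examined with probability at most $CS_r/r$.

The OSSS inequality [18], in the form given in [11], applies to an almost surely terminating algorithm on a countable product space. It bounds the variance of the indicator being computed by
$$\sum_u\Pr(u\text{ is examined})\,\Pr(\text{resampling }u\text{ changes the outcome}).$$
By the Poisson Poincaré inequality, the second factor is at most twice the intensity of photons born at $u$ whose addition changes the outcome. These intensities sum to $tf_r'$ by Russo's formula. The sum converges locally uniformly by the bound on histories, which justifies differentiation. Since $1-f_r\ge1/2$, we obtain
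$$f_r'\ge c\,\frac r{S_r}\,f_r\qquad\text{on }[0,t_*].$$

Lemma 3.1 of [10] applies to any bounded, convergent sequence of increasing differentiable functions satisfying these inequalities. It gives a time $t_1$ such that $f_r$ decays exponentially for $t<t_1$, and $\lim_rf_r\ge c(t-t_1)$ for $t>t_1$. Exponential decay makes $\chi$ finite, so $t_1\le t_c$. Together with (18) and (2), this proves statement 3.

*Cluster mass.* For $t<t_c$ near $t_c$, summing (5) gives $\mathbb E|\mathcal C|^2\le C\chi^3$. Consider the identity $\chi=\sum_{k\ge1}\Pr_t(|\mathcal C|\ge k)$.

By (18) and monotonicity, the terms with $k<c_1\chi^2$ contribute at most $\chi/4$ if $c_1$ is small. By the second-moment bound, the terms with $k>C_1\chi^2$ contribute at most $\chi/4$ if $C_1$ is large. The remaining terms force
$$\Pr\nolimits_t(|\mathcal C|\ge c_1\chi^2)\ge c/\chi .$$
For large $k$, choose $t$ with $c_1\chi(t)^2=k$. Monotonicity gives $\Pr_{t_c}(|\mathcal C|\ge k)\ge ck^{-1/2}$. The same estimate gives $\mathbb E|\mathcal C|^2\ge c\chi^3$, so $m\asymp\chi^2\asymp\xi^4$. This proves statement 4 and completes the proof of the theorem. ∎

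## IV. Discussion

We have proved that, in high dimensions, the correlations created by exciton migration do not change the exponents $\gamma,\nu,\beta,\delta$ or the mass–length relation of the clusters. This includes the three bulk exponents $\nu,\beta,d_f$ discussed in [2]. The result requires neither weak hopping nor a short lifetime. The reason is Lemma 1: at the low densities where the transition occurs, grains have exponentially small tails however long the excitons live.

The value $d_f=4$ refers to the relation $m\asymp\xi^4$. As in ordinary high-dimensional percolation, the hyperscaling relation $\beta=(d-d_f)\nu$ fails.

The theorem does not prove the square-lattice exponents measured in [2]. The dimension $d_0$ supplied by the argument is very large, although mean-field behaviour is expected for all $d>6$. For $n=\infty$ we have determined only the divergence of $\chi$ and $\xi$, since the exploration in Sec. III D uses a finite lifetime.

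## References

1. P. Maróti, I. A. Kovács, M. Kis, J. L. Smart and F. Iglói, arXiv:2008.05779.
2. J.-C. Anglès d'Auriac and F. Iglói, arXiv:2101.05517.
3. M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).
4. D. J. Barsky and M. Aizenman, Ann. Probab. **19**, 1520 (1991).
5. T. Hara and G. Slade, Commun. Math. Phys. **128**, 333 (1990); T. Hara, Probab. Theory Relat. Fields **86**, 337 (1990).
6. M. Heydenreich and K. Matzke, arXiv:1911.04159.
7. H. Duminil-Copin and R. Panis, *An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$* (2024).
8. H. Duminil-Copin, A. Markar, R. Panis and G. Slade, arXiv:2605.21438.
9. A. Blanc-Renaudie, arXiv:2609.20764.
10. H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019); arXiv:1705.03104.
11. H. Duminil-Copin, A. Raoufi and V. Tassion, arXiv:1705.07978.
12. C. Panagiotis and A. Stauffer, arXiv:2603.29420.
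13. T. Hutchcroft, E. Michta and G. Slade, arXiv:2107.12971.
14. R. Panis and B. Schapira, arXiv:2605.30299.
15. T. Hutchcroft, arXiv:2106.06400; V. Dewan and S. Muirhead, *Upper bounds on the one-arm exponent for dependent percolation models* (2021).
16. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
17. J. van den Berg, J. Appl. Probab. **33**, 420 (1996).
18. R. O'Donnell, M. Saks, O. Schramm and R. Servedio, Proc. 46th IEEE FOCS, 31 (2005).
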